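\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{{\rm E}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{{\mathscr #1}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\proof}{\noindent{\it Proof}.\ }
\newcommand{\finedim}{\par\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\huge\sc Invariant random series with independent coefficients
on homogeneous spaces of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $T=\sum_k a_kf_k$ be a random field on a homogeneous space of a
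compact connected Lie group $G$, the $a_k$'s being independent and the $f_k$'s
arbitrary deterministic functions. We prove that if $G$ is semisimple and $T$ is
invariant, then $T$ is Gaussian up to an independent random constant. No moments are
assumed and the $f_k$'s need not be linearly independent. Thus no frame or
dictionary, however redundant, produces a non Gaussian isotropic field on the
sphere in this way. On the circle the statement is false: for real coefficients it
holds exactly when the homogeneous space has a finite fundamental group. We also
prove that a rotation invariant law on $\R^n$ which is a countable convolution of
laws carried by subspaces of codimension two is Gaussian, and that this fails in
codimension one.
\end{abstract}

\section{Introduction}\label{intro}
The usual way of producing a random field, in cosmology as well as in numerical
analysis, is to fix functions $f_k$, to sample independent r.v.'s $a_k$ and to form
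the series
\begin{equation}\label{series}
T=\sum_{k=1}^\infty a_kf_k\ .
\end{equation}
Every Gaussian field can be obtained in this way. One would like to know which other
fields can, when the law of $T$ is required to be invariant under a group, for
instance under the rotations of the sphere $\bS^2$.

Baldi and Marinucci \cite{BM} discovered that, when the $f_k$'s are the spherical
harmonics, invariance and independence force Gaussianity. Baldi, Marinucci and
Varadarajan \cite{BMV} extended this to homogeneous spaces of compact groups, for
orthonormal bases adapted to the Peter-Weyl decomposition and subject, in the
self-conjugated case, to a mixing condition. Baldi and Trapani \cite{BT} settled the
case of all self-conjugated adapted bases on $\bS^2$ and of a class of bases on
$\bS^3$. They describe the goal of this line of work as the characterization of the
invariant fields that can be simulated from independent r.v.'s (\cite{BT}, \S8).

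These results leave open the possibility of choosing the $f_k$'s differently.
Redundant systems are the natural candidates. Gaussian fields have developments
with independent coefficients in such systems \cite{LP}, in particular in needlet
frames on $\bS^2$ \cite{BD}, and a redundant system can be spread over the sphere
far more evenly than a basis. The argument of \cite{BM,BMV,BT} does not apply to
them. It recovers the coefficients as linear functionals of $T$ and then uses the
Skitovich-Darmois theorem, whereas in a redundant system the $a_k$'s are not
determined by $T$ and no pair of independent linear forms is at hand.

Our aim is to solve the problem for arbitrary functions $f_k$. The main result,
Theorem \ref{main}, states that if the series (\ref{series}) is invariant under a
compact connected Lie group $G$, then {\it $a_k$ is Gaussian for every $k$ such that
$f_k$ is not fixed by the commutator subgroup of $G$}. The coefficients may be real
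or complex, their real and imaginary parts may be dependent, and no integrability is
required. On $\bS^n$, $n\ge2$, and on every homogeneous space of a compact
semisimple group, the invariant fields of the form (\ref{series}) are therefore
exactly the sums of a Gaussian invariant field and an independent random constant.

Redundancy does make a difference, however. We construct a non Gaussian rotation
invariant law in the plane which is a countable convolution of laws carried by lines
(Theorem \ref{counter}). It follows that, for real coefficients, the
characterization holds on a homogeneous space {\it if and only if its fundamental
group is finite} (Corollary \ref{dichotomy}). We obtain in the same way a sharp form
of Maxwell's characterization of the normal law: a rotation invariant sum of
independent random vectors, each lying in a subspace of codimension at least two, is
Gaussian (Theorem \ref{maxwell}), while hyperplanes allow counterexamples in every
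dimension.

The threshold has the following origin. On the ball of radius $R$ all but $o(R^2)$
of the factors of the characteristic function are close to $1$. If the orbits have
dimension at least two, the exceptional factors can be removed by a differential
operator of order $o(R)$. This leads to an entire function of exponential type zero,
which is precisely the growth allowed in Ostrovskii's sharp form of the
Marcinkiewicz theorem.

The closest earlier results that we know for redundant sums are of two kinds. For
{\it finitely} many real coefficients, the directions of the non Gaussian terms are
determined by the law of the sum (\cite{KLR}, Ch.~10), so that a connected group
must fix them; Theorem \ref{counter} shows that this breaks down for series. And
Kudina \cite{K} proved that the factors of a radially symmetric law with tails
$O(\exp(-r^{2+\eps}))$ are radially symmetric, which gives Theorem \ref{maxwell}
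under that tail condition.

The papers \cite{BM,BMV,BT} also deal with real fields $\sum_k\re(a_kf_k)$, $a_k$
complex, whose terms range over real planes that are not complex lines. For these we
prove Gaussianity for arbitrary $f_k$'s on $\bS^n$, $n\ge4$, we give a
counterexample on $\bS^2$, and we leave $\bS^3$ undecided.
\bigskip

\noindent The paper is organized as follows. In \S\ref{par-series} we fix the
notation and prove some preliminary facts. In \S\ref{par-main} we state the main
theorem and derive it from two propositions, which are proved in \S\ref{par-weights}
and \S\ref{par-moments}. Vector coefficients are the subject of
\S\ref{par-vector} and the counterexamples that of \S\ref{par-circle}. A few
remaining problems are collected in \S\ref{par-open}.

\section{Random series and their characteristic functions}\label{par-series}
We denote by $G$ a compact connected Lie group, by $G'$ its commutator subgroup,
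which is compact, connected and semisimple, and by $\cl X=G/K$ a homogeneous space.
Invariant measures have mass $1$. A random field is a r.v.\ with values in
$L^2(\cl X)$, or more generally in a separable Hilbert space carrying a continuous
unitary representation of $G$. It is {\it invariant} if $gT$ has the law of $T$ for
every $g\in G$ (see \cite{BT}, \S2, for the relation with finite dimensional
distributions). It is {\it Gaussian} if all its continuous real linear functionals
are normal, constants being regarded as normal. The real scalar product is written
$x\cdot y$; in a complex space $x\cdot y=\re\langle x,y\rangle$. The letters $c,C$
denote positive constants which may change from line to line.

An entire function is {\it of type zero} if it is $O(\e^{\delta|z|})$ for every
$\delta>0$. We shall use two classical theorems. The first one is due to Cram\'er
(see \cite{LO}). The second one, conjectured by Linnik, is due to Ostrovskii (see
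\cite{VOU} or \cite{EF}).
\begin{theorem}\label{classical}
a) If the sum of two independent random vectors is Gaussian, then both are Gaussian.

b) Assume that the characteristic function of a real r.v.\ extends to an entire
function $\varphi$ without zeros and that, for every $\delta>0$,
$\log|\varphi(z)|\le C_\delta\,\e^{\delta|z|}$. Then the r.v.\ is Gaussian.
\end{theorem}
In the rest of this section $G$ acts orthogonally on a finite dimensional Euclidean
space $V$, with unit sphere $S$, and $X=\sum_kX_k$ is an invariant random vector.
The series converges a.s., the $X_k$'s are independent, and $X_k$ takes its values
in a subspace $E_k$ {\it which contains no non zero $G$-submodule}. Let
$Y_k=X_k-X'_k$, where $(X_k')_k$ is an independent copy of $(X_k)_k$, and
$$
\varphi_k(\theta)=\E[\cos(\theta\cdot Y_k)]\ge0,\qquad \Phi=\prod_k\varphi_k,\qquad
\eps_k=\E[\min(1,|Y_k|^2)]\ .
$$
The function $\Phi$ is $G$-invariant and $\varphi_k(\theta)$ depends only on the
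orthogonal projection of $\theta$ on $E_k$. By the three series theorem and the
inequality $1-\cos s\le\min(2,s^2)$,
\begin{equation}\label{eps}
\sum_k\eps_k<+\infty,\qquad 1-\varphi_k(\theta)\le2\eps_k\max(1,|\theta|^2)\ .
\end{equation}
If $\Phi$ is a Gaussian characteristic function, then $X$ and all the $X_k$'s are
Gaussian by Theorem \ref{classical} a).
\begin{lemma}\label{zeros}
$\Phi$ has no zeros in $V$. If $\sum_k\E[\cosh(r|Y_k|)-1]<+\infty$ for every $r>0$,
then $\Phi$ extends to an entire function without zeros on $V\otimes_\R\C$.
\end{lemma}
\proof Let $\theta$ be a zero of smallest norm; clearly $\theta\ne0$. As
$\sum_k|1-\varphi_k|$ converges, for every $g\in G$ the point $g\theta$ is a zero of
some $\varphi_k$. Its projection on $E_k$ is a zero too, so that $g\theta\in E_k$ by
minimality. By Baire's theorem one of the closed sets $\{g;\ g\theta\in E_k\}$ has
an interior point, and by analyticity it is the whole of $G$. Then $E_k$ contains
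the submodule generated by $\theta$, a contradiction.

Under the additional assumption $\sum_k|1-\varphi_k|$ converges locally uniformly on
$V\otimes_\R\C$. The same argument applies, with the Hermitian norm and the
subspaces $E_k\otimes_\R\C$, and shows that some $E_k$ contains the submodule
generated by the real and imaginary parts of $\theta$.
\finedim
We can therefore define continuous functions
$$
F_k=-\log\varphi_k\ge0,\qquad F=-\log\Phi=\sum_kF_k\ ,
$$
and by (\ref{eps}) the series converges normally on compact sets. For a real
polynomial $Q$ on $V$ let $Q(\partial)$ be the corresponding differential operator,
acting on distributions, and $Q^G(x)=\int_GQ(gx)\,dg$. We denote by $u^\sharp$ the
average of a distribution $u$ under the full orthogonal group of $V$.
\begin{lemma}\label{diff}
a) If $Q$ vanishes on $E_k$, then $Q(\partial)F_k=0$.

b) $(Q(\partial)F)^\sharp=(Q^G(\partial)F)^\sharp$.

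c) A continuous radial function $u$ on a ball centered at $0$ such that
$\Delta^mu=0$ is a polynomial of degree $<m$ in $|\theta|^2$.
\end{lemma}
\proof a) $Q$ belongs to the ideal generated by the forms $x\mapsto x\cdot y$,
$y\perp E_k$, and $F_k$ is constant in these directions.
b) As $F$ is invariant, $(Q(\partial)F)\circ g=(Q\circ g)(\partial)F$. Integrate in
$dg$ and apply $\sharp$.
c) $u$ is smooth by ellipticity. Radial harmonic functions on a ball are constant,
and the statement follows by induction on $m$.
\finedim
The next lemma is a weighted form of a classical inequality of Bernstein.
\begin{lemma}\label{bernstein}
Let $R\ge1$ and let $p$ be a polynomial of degree $\le d$ such that
$|p(t)|\le1+t^2$ on $[-R,R]$. Then $|p(z)|\le8(1+|z|)^2\,\e^{2d|z|/R}$ for every
$z\in\C$.
\end{lemma}
\proof Let $J(z)=z+\sqrt{z^2-1}$ be the conformal map of $\C\setminus[-1,1]$ onto the
exterior of the unit disc, so that $\max(1,|z|)\le|J(z)|\le1+2|z|$. The function
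$p(z)J(z)^{-2}J(z/R)^{-d}$ is holomorphic outside $[-R,R]$, infinity included, and
its boundary values have modulus $\le2$. Apply the maximum principle.
\finedim

\section{Invariant random fields with independent coefficients}\label{par-main}
\begin{theorem}\label{main}
Let $H$ be a separable complex Hilbert space carrying a continuous unitary
representation of $G$, $H_0$ the subspace of the vectors fixed by $G'$ and $P_0$ the
orthogonal projection on $H_0$. Let $(f_k)_k$ be any sequence in $H$ and $(a_k)_k$
independent complex r.v.'s such that $T=\sum_ka_kf_k$ converges a.s.\ and is
invariant. Then $a_k$ is Gaussian whenever $f_k\notin H_0$. Moreover $T-P_0T$ is
Gaussian and independent of $P_0T$.
\end{theorem}
Real coefficients and real functions are of course a particular case. If
$H=L^2(\cl X)$ and $G'$ is transitive on $\cl X$, then $H_0$ consists of the
constants. As every Gaussian field has a Karhunen-Lo\`eve development, we obtain the
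following.
\begin{cor}\label{cor-main}
Assume that $G'$ is transitive on $\cl X$, as is the case if $G$ is semisimple. An
invariant random field on $\cl X$ is of the form {\rm(\ref{series})}, with
independent coefficients and for some functions $f_k\in L^2(\cl X)$, if and only if
it is the sum of a Gaussian invariant field and of an independent random constant.
\end{cor}
\begin{remark}\rm
a) One can take for $H$ the square integrable sections of a homogeneous vector
bundle. For the fields of spin $s\ne0$ on $\bS^2$ we have $H_0=\{0\}$, so that $T$
itself is Gaussian.

b) The space need not be compact. Assume that (\ref{series}) converges a.s.\ in
$L^2_{loc}$ of the Euclidean or hyperbolic space of dimension $n\ge3$ and is
invariant under the orientation preserving isometries. Apply the theorem to $SO(n)$
acting on an arbitrary ball. If $a_k$ is not Gaussian, then $f_k$ is radial about
every point, hence constant.
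\end{remark}
The substance of Theorem \ref{main} is its finite dimensional case.
\begin{theorem}\label{finite}
Let $G$ be semisimple and $V$ a unitary $G$-module of finite complex dimension $N$,
without non zero fixed vectors. Let $v_k\in V$ be unit vectors and $a_k$ independent
complex r.v.'s such that $X=\sum_ka_kv_k$ converges a.s.\ and is invariant. Then all
the $a_k$'s are Gaussian.
\end{theorem}
A connected semisimple group acts trivially on its real orthogonal modules of
dimension $\le2$. Hence $N\ge2$ and we are in the setting of \S\ref{par-series} with
$E_k=\C v_k$. Let $U$ be the group of the complex numbers of modulus $1$ and
$$
\psi_k(t)=\int_UF_k(tuv_k)\,du,\quad t\in\R,\qquad
\Lambda_k(z)=\log\E[\e^{(zv_k)\cdot Y_k}]\in[0,+\infty],\quad z\in\C=\R^2\ .
$$
We postpone to the next two sections the proofs of the following statements, both
made under the assumptions of Theorem \ref{finite}.
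\begin{prop}\label{weights}
There exist numbers $w_k\in[\frac12,1]$ such that $L=\sum_kw_k\psi_k$ extends to an
entire function of type zero.
\end{prop}
\begin{prop}\label{moments}
Let $w_k\in[\frac12,1]$ be such that $L=\sum_kw_k\psi_k$ extends to an entire
function and let $\Lambda(y)=-L(iy)$. Then, for every $r>0$,
\begin{equation}\label{mom}
\sum_k\E[\cosh(r|Y_k|)-1]<+\infty,\qquad
\sum_k\max_{|z|\le r}\Lambda_k(z)\le\pi r\Lambda'(r)\ .
\end{equation}
\end{prop}
\noindent{\it Proof} of Theorem \ref{finite}. By the two propositions and Lemma
\ref{zeros}, for every $\theta\in S$ the characteristic function
$t\mapsto\Phi(t\theta)$ extends to an entire function $\varphi$ without zeros. For
$|\zeta|=r$,
$$
\log|\varphi(\zeta)|\le\sum_k\log\E[\cosh(r\,\theta\cdot Y_k)]\le\pi r\Lambda'(r)\ .
$$
The function $\Lambda'$ is of type zero, so that Theorem \ref{classical} b) applies.
Hence $\Phi$ is Gaussian, and so are the $a_k$'s.
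\finedim
\noindent{\it Proof} of Theorem \ref{main}. By the Peter-Weyl theorem the finite
dimensional $G'$-submodules $V\subset H_0^\perp$ have a dense union in $H_0^\perp$.
The projection of $T$ on such a $V$ is $G'$-invariant. After discarding the
vanishing terms and normalizing the other ones, Theorem \ref{finite} shows that
$a_k$ is Gaussian unless $f_k\perp V$. This gives the first assertion. Hence
$T-P_0T$, being an a.s.\ convergent series of independent Gaussian terms, is
Gaussian.

Let $\phi$ be the characteristic functional of $T$, $\theta_0\in H_0$ and
$\theta\in V$. Then
$$
\phi(\theta_0+\theta)=\phi(\theta_0)\phi(\theta)\,\e^{-\beta(\theta_0,\theta)},\qquad
\beta(\theta_0,\theta)=\sum_{f_k\notin H_0}{\rm Cov}
\bigl(\theta_0\cdot a_kf_k,\ \theta\cdot a_kf_k\bigr)\ .
$$
The series converges absolutely, because the Gaussian terms of an a.s.\ convergent
series of independent real r.v.'s have summable variances. Now $\phi(\theta)\ne0$
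and, for $\theta_0$ small, $\phi(\theta_0)\ne0$. Then $\beta(\theta_0,\cdot)$ is a
$G'$-invariant real linear form on $V$ and must vanish. By bilinearity $\beta=0$,
which proves independence.
\finedim

\section{Construction of the weights}\label{par-weights}
In this section we prove Proposition \ref{weights}. Let $\cl P_m$ be the space of
the real polynomials on $V$ such that $Q(zx)=|z|^{2m}Q(x)$ for $z\in\C$. It is
stable under the unitary group and
$$
\dim\cl P_m=\binom{m+N-1}{N-1}^2\ge c\,m^{2N-2}\ .
$$
We identify these polynomials with their restrictions to $S$, so that
$\cl P_m\subset\cl P_{m+1}$ and $\cl P_m\cl P_l\subset\cl P_{m+l}$. The first lemma
is akin to the moment conditions for the Radon transform (see \cite{H}).
\begin{lemma}\label{radon}
If $Q\in\cl P_m$ and $Q^G=0$, then $p=\sum_kQ(v_k)\psi_k$ is a polynomial of degree
$<2m$.
\end{lemma}
\proof The polynomial $Q(x)-Q(v_k)|x|^{2m}$ vanishes on $E_k$. By Lemma \ref{diff} a)
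$$
Q(\partial)F=\Delta^m\sum_kQ(v_k)F_k\ .
$$
By b) and c) of the same lemma, $\sum_kQ(v_k)F_k^\sharp(\theta)=q(|\theta|^2)$ for a
polynomial $q$ of degree $<m$. If $x$ is uniform on $S$, then the law of
$\langle x,v_k\rangle$ is $U$-invariant and $|\langle x,v_k\rangle|^2$ has density
$(N-1)(1-s)^{N-2}$ on $[0,1]$. Therefore
$$
\tau^{N-1}q(\tau)=(N-1)\int_0^\tau p(\sqrt s\,)(\tau-s)^{N-2}\,ds,\qquad\tau>0\ .
$$
Differentiating $N-1$ times we find that $p(\sqrt\tau\,)$ is a polynomial of degree
$<m$ in $\tau$. As $p$ is even, the lemma follows.
\finedim
The second lemma combines a dimension count, as in the polynomial method of
incidence geometry \cite{G}, with an inequality of Plancherel-P\'olya type. It is
here that the dimension of the orbits enters.
\begin{lemma}\label{peak}
There is a constant $C_0$ such that, for every finite set $Z\subset S$ and every
$m\ge1$, there exists $B\in\cl P_{2m}$ satisfying, on $S$,
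$$
0\le B\le1,\qquad B=1\mbox{ on }Z,\qquad B^G\le C_0\,|Z|\,m^{-2}\ .
$$
\end{lemma}
\proof Let $e_1,\dots,e_r$, $r\le|Z|$, be an orthonormal basis of the orthogonal
complement, in $\cl P_m\subset L^2(S)$, of the polynomials that vanish on $Z$. Set
$B=(\dim\cl P_m)^{-1}\sum_ie_i^2$. The sum of the squares of a full orthonormal
basis of $\cl P_m$ is unitarily invariant, hence equal to $\dim\cl P_m$ on $S$. This
gives the first two properties. For the third one it suffices to prove that
\begin{equation}\label{restriction}
\int_Gp(gx)^2\,dg\le C\,m^{2N-4}\|p\|^2_{L^2(S)},\qquad p\in\cl P_m,\ x\in S\ .
\end{equation}
Let us first check that the orbits of $G\times U$ in $S$ have dimension $\ge3$, i.e.\
that the Lie algebra $\mathfrak h$ of the stabilizer of a complex line has
codimension $\ge2$ in $\mathfrak g$. We know that $\mathfrak h\ne\mathfrak g$. If the
codimension were $1$, then $\mathfrak h$ would act on the line $\mathfrak h^\perp$
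(for an invariant scalar product) by skew-symmetric maps, hence trivially, and we
would have $\mathfrak g=[\mathfrak g,\mathfrak g]\subset\mathfrak h$.

Thus for every $x_0\in S$ there are $\xi_1,\xi_2,\xi_3$ in the Lie algebra of
$G\times U$ such that $s\mapsto\exp(\sum s_i\xi_i)x$ is bi-Lipschitz on a small cube
of $\R^3$, uniformly for $x$ near $x_0$. By compactness every orbit contains, for
$0<\delta\le1$, at least $c\delta^{-3}$ points at mutual distances $>4\delta$. Let
$\mu_x$ be the invariant probability on the orbit of $x$. The balls of radius
$2\delta$ centered on the orbit all have the same $\mu_x$-measure, which is
therefore $\le C\delta^3$. Consequently every ball of radius $\delta$ has
$\mu_x$-measure $\le C\delta^3$.

Let $\cl R$ range over the products of $|\cl R|\le N$ vector fields
$x_i\partial_j-x_j\partial_i$, in real orthonormal coordinates. These fields span
the tangent spaces of $S$, which has dimension $2N-1$. The Sobolev inequality on
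balls of radius $1/m$ gives
$$
p(y)^2\le C\,m^{2N-1}\sum_{\cl R}m^{-2|\cl R|}
\int_{S\cap\{|y'-y|\le1/m\}}(\cl Rp)^2(y')\,dy'\ .
$$
On the homogeneous polynomials of degree $2m$ each of the fields is skew-symmetric,
with eigenvalues of modulus $\le2m$, so that $\|\cl Rp\|\le(2m)^{|\cl R|}\|p\|$.
Integrating in $\mu_x(dy)$ we get $\int p^2d\mu_x\le Cm^{2N-1}m^{-3}\|p\|^2$. As $p$
is $U$-invariant, this is (\ref{restriction}).
\finedim
\noindent{\it Proof} of Proposition \ref{weights}. If $\eps_k=0$ then $\psi_k=0$, and
we may discard these indices. For $j\ge1$ let $Z_j=\{k;\ \eps_k>4^{-j-1}\}$. These
finite sets increase and exhaust the indices. By (\ref{eps})
\begin{equation}\label{count}
\sum_j4^{-j}|Z_j|\le C\sum_k\eps_k<+\infty
\end{equation}
and, as $-\log(1-a)\le2a$ for $0\le a\le\frac12$,
\begin{equation}\label{tame}
0\le\psi_k(t)\le4\eps_k(1+t^2)\qquad\mbox{for }k\notin Z_j,\ |t|\le2^j\ .
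\end{equation}
Thanks to (\ref{count}) we can choose positive integers $m_j=o(2^j)$ such that
$C_0\sum_j|Z_j|m_j^{-2}\le\frac14$. Let $B_j\in\cl P_{2m_j}$ be given by Lemma
\ref{peak} for the set $\{v_k;\ k\in Z_j\}$, and let $\Pi_0=1$,
$$
\Pi_j=\prod_{i=1}^j(1-B_i),\qquad A_j=\Pi_{j-1}-\Pi_j=\Pi_{j-1}B_j,\qquad
Q_j=A_j\,\Pi_j^G-\Pi_j\,A_j^G\ .
$$
Then $Q_j^G=0$ and $Q_j\in\cl P_{d_j}$ with $d_j=4(m_1+\dots+m_j)=o(2^j)$. Moreover,
for $j\ge2$, $Q_j(v_k)=0$ if $k\in Z_{j-1}$.

On $S$ we have $0\le\Pi_j\le1$ and $0\le A_j\le B_j$. Hence $\sum_jA_j^G\le\frac14$
and $\frac34\le\Pi_j^G\le1$. For every $k$, $\Pi_j(v_k)=0$ for $j$ large, so that
$\sum_jA_j(v_k)=1$. It follows that
$$
w_k:=\sum_jQ_j(v_k)\in[\tfrac12,1],\qquad\sum_j|Q_j(v_k)|\le\tfrac54\ .
$$
By absolute convergence $L=\sum_kw_k\psi_k=\sum_jp_j$ on $\R$, where
$p_j=\sum_kQ_j(v_k)\psi_k$. By Lemma \ref{radon}, $p_j$ is a polynomial of degree
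$<2d_j$. For $j\ge2$ only the indices $k\notin Z_{j-1}$ contribute to $p_j$, and
(\ref{tame}) gives
$$
|p_j(t)|\le c_j(1+t^2)\quad\mbox{for }|t|\le2^{j-1},\qquad
c_j=4\sum_k|Q_j(v_k)|\eps_k\ .
$$
Note that $\sum_jc_j\le5\sum_k\eps_k<+\infty$. By Lemma \ref{bernstein},
$$
|p_j(z)|\le8c_j(1+|z|)^2\exp(8d_j2^{-j}|z|),\qquad z\in\C\ .
$$
Given $\delta>0$, we have $8d_j2^{-j}\le\delta$ except for finitely many $j$, and
these contribute a polynomial. Thus $\sum_jp_j$ converges locally uniformly on $\C$
to a function of type zero.
\finedim

\section{Existence of exponential moments}\label{par-moments}
Proposition \ref{moments} is modeled on the theorems of Linnik, Zinger and Mamai on
$\alpha$-decompositions of analytic characteristic functions (see \cite{LO,KLR}).
These deal with sums of logarithms whose weights are bounded below, whereas our
function $L$ involves also an integral over $U$. We therefore give a complete proof.

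Let $\lambda$ be the measure $\sum_kw_k\delta_k\otimes du$ on the pairs
$\omega=(k,u)$, and let $\eta_\omega=(uv_k)\cdot Y_k$, a symmetric real r.v. For
$n\ge2$ even let $\mu_n=\int\E[\eta_\omega^n]\,d\lambda$. The mean of $\cos^n$ over a
period is $2^{-n}\binom n{n/2}\ge\frac1n$, so that
\begin{equation}\label{domination}
\E[\eta_\omega^n]\le\sum_k\E[|Y_k|^n]\le2n\,\mu_n\qquad\mbox{for every }\omega\ .
\end{equation}

\noindent{\it Step 1: all the $\mu_n$'s are finite.} Let
$\alpha_\omega(t)=1-\E[\cos(t\eta_\omega)]$ and $h(a)=-\log(1-a)-a\ge0$. Then
$$
\int\alpha_\omega(t)\,d\lambda=L(t)-\int h(\alpha_\omega(t))\,d\lambda\ .
$$
As $L$ is even and $L(0)=0$, the left-hand side is $O(t^2)$, and $\mu_2<+\infty$ by
Fatou's lemma. Assume $\mu_2,\dots,\mu_n$ finite. Then
$b_\omega=\E[\eta_\omega^2+\eta_\omega^4+\dots+\eta_\omega^n]$ is integrable and, by
(\ref{domination}), bounded. Let $P_\omega$ be the Taylor polynomial of order $n-2$
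of $\alpha_\omega$. For $|t|\le1$ both $|\alpha_\omega|$ and $|P_\omega|$ are
$\le b_\omega|t|^2$, and $|\alpha_\omega-P_\omega|\le b_\omega t^n$. Since
$h'(a)=O(a)$ we have, uniformly for small $t$,
$$
h(\alpha_\omega(t))=h(P_\omega(t))+O(b_\omega t^{n+2})\ .
$$
The function $\int h(P_\omega(t))\,d\lambda$ is even and holomorphic near $0$. Hence
the $C^n$ function $\int\alpha_\omega\,d\lambda$ differs from its Taylor polynomial of
order $n$ by $O(t^{n+2})$. The Taylor remainders of the cosine have constant sign,
and Fatou's lemma gives $\mu_{n+2}<+\infty$.
\medskip

\noindent{\it Step 2: estimates within the radius of convergence.} Let
$M_\omega(y)=\E[\e^{y\eta_\omega}]\ge1$ and let $y_0\in[0,+\infty]$ be the radius of
convergence of
$$
\Gamma(y)=\int(M_\omega(y)-1)\,d\lambda=\sum_{n=2,4,\dots}\frac{\mu_n}{n!}\,y^n\ .
$$
Let $0<y<y_0$. By (\ref{domination}),
$\sum_k\E[\cosh(y|Y_k|)-1]\le2y\Gamma'(y)<+\infty$. In particular the $M_\omega$'s are
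uniformly bounded on the disc of radius $y$, and $M_\omega-1$ is dominated there by
an integrable function of $\omega$. Hence $\int\log M_\omega\,d\lambda$ is holomorphic
near the interval $(-y_0,y_0)$ and can be differentiated under the integral sign. It
coincides with $\Lambda$ on the imaginary axis near $0$, and therefore on
$(-y_0,y_0)$. Writing the Laplacian in polar coordinates we obtain
$$
\sum_kw_k\int_U\Delta\Lambda_k(yu)\,du=\Lambda''(y)+\frac{\Lambda'(y)}y\ .
$$
The function $\Lambda_k$ is convex, so that the norm of its Hessian is
$\le\Delta\Lambda_k$, and it is even, so that $\nabla\Lambda_k$ is odd. Integrating
the Hessian along a half circle from $z$ to $-z$, $|z|=y$, we get
$2|\nabla\Lambda_k(z)|\le\pi y\int_U\Delta\Lambda_k(yu)\,du$. As $w_k\ge\frac12$,
\begin{equation}\label{gradient}
\sum_k\max_{|z|=y}|\nabla\Lambda_k(z)|\le\pi\bigl(y\Lambda'(y)\bigr)',\qquad0<y<y_0\ .
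\end{equation}
Integrating in $y$ we see that (\ref{mom}) holds for every $r<y_0$.
\medskip

\noindent{\it Step 3: $y_0=+\infty$.} Assume $y_0$ finite and let
$I=\{0\}\cup[0,y_0)$. For $y\in I$ and $n\ge1$ let
$$
x_n(\omega,y)=\frac1{n!}\,\E[\eta_\omega^n\e^{y\eta_\omega}]\ge0,\qquad
x_n(y)=\int x_n(\omega,y)\,d\lambda\ .
$$
These are the Taylor coefficients at $y$ of $M_\omega$ and of $\Gamma$ (formal ones
if $y_0=0$). By (\ref{domination}) the series $M_\omega-1$ is dominated
coefficientwise by $2y\Gamma'$, whence
\begin{equation}\label{shift}
x_n(\omega,y)\le2(n+1)y\,x_{n+1}(y)+2n\,x_n(y)\ .
\end{equation}
Differentiating under the integral sign, which for $y=0$ is done on $L$ and is
justified by Step 1, we have
\begin{equation}\label{cumulant}
\frac{\Lambda^{(n)}(y)}{n!}=\sum_{r=1}^n\frac{(-1)^{r-1}}r
\sum_{\substack{n_1+\dots+n_r=n\\ n_i\ge1}}
\int\frac{x_{n_1}(\omega,y)\cdots x_{n_r}(\omega,y)}{M_\omega(y)^r}\,d\lambda\ .
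\end{equation}
From now on the constants do not depend on $y\in I$, $\omega$ or $n$. The right-hand
side of (\ref{gradient}) is bounded on $I$. Hence $M_\omega(y)$, $x_1(\omega,y)$ and
$x_1(y)$ are bounded, and so is $x_2(y)$ by (\ref{cumulant}) with $n=2$ (all this is
trivial if $y_0=0$). Choose $C_1$ such that $x_n(y)\le C_1n^{-3}$ for $n=1,2$. We
claim that, for $A\ge1$ large enough,
\begin{equation}\label{induction}
x_n(y)\le C_1A^{(n-2)^+}n^{-3},\qquad n\ge1,\ y\in I\ .
\end{equation}
Let $n\ge3$ and assume this true for the smaller indices. If $l\le n/2$, then
$l+1<n$ and (\ref{shift}) gives
$$
x_l(\omega,y)\le C_2A^{l-1}l^{-2},\qquad C_2=2(y_0+1)C_1\ .
$$
In a term of (\ref{cumulant}) with $r\ge2$ select a largest index $n_*$. Then
$n/r\le n_*<n$ and the other indices are $\le n/2$. We bound the other factors as
above, drop $M_\omega^{-r}\le1$, and use (\ref{induction}) for the integral of the
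remaining factor. The resulting exponent of $A$ is $n-2-(r-1)$ if $n_*\ge2$, and
$n-2-(r-2)$ if $n_*=1$, in which case $r=n\ge3$. In both cases it is at most
$n-2-\frac12(r-1)$. Summing over the $r$ positions of $n_*$ and over the other
indices, with $\sum_ll^{-2}\le2$, we obtain
$$
c\,x_n(y)\le\int\frac{x_n(\omega,y)}{M_\omega(y)}\,d\lambda
\le\frac{|\Lambda^{(n)}(y)|}{n!}
+C_1A^{n-2}n^{-3}\sum_{r\ge2}r^3\Bigl(\frac{2C_2}{\sqrt A}\Bigr)^{r-1}\ .
$$
As $\Lambda$ is entire, $|\Lambda^{(n)}(y)|/n!\le Cn^{-3}\le CA^{-1}A^{n-2}n^{-3}$.
Hence the induction closes for a value of $A$ that does not depend on $n$.

By (\ref{induction}), $\Gamma(y+1/A)=\Gamma(y)+\sum_nx_n(y)A^{-n}$ is finite for
every $y\in I$. This contradicts the definition of $y_0$, and Proposition
\ref{moments} is proved.
\finedim

\section{Vector coefficients and the spheres $\bS^n$}\label{par-vector}
For the full rotation group the terms of the series may have any dimension up to
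$n-2$.
\begin{theorem}\label{maxwell}
Let $X=\sum_kX_k$ be an a.s.\ convergent series of independent random vectors of
$\R^n$, $n\ge3$, where $X_k$ takes its values in a subspace $E_k$ of codimension
$\ge2$. If $X$ is $SO(n)$-invariant, then all the $X_k$'s are Gaussian.
\end{theorem}
We are again in the setting of \S\ref{par-series}, now with $F(\theta)=L(|\theta|)$
for an even function $L$. The following lemma replaces (\ref{tame}).
\begin{lemma}\label{levy}
There exist $c_0,C>0$, depending only on $n$, with the following property. If
$R\ge1$ and $\eps_kR^2\le c_0$, then there is a real even function $\nu_k$ whose
Fourier transform equals $F_k$ on the ball $\{|\theta|\le R\}$ and such that
$$
\|\nu_k\|:=\int|\nu_k(x)|\bigl(1+R\min(1,|x|)\bigr)^2dx\le C\eps_kR^2\ .
$$
\end{lemma}
\proof The weight is submultiplicative, so that $\|\cdot\|$ is a Banach algebra norm
for convolution. Let $\kappa$ be a real even Schwartz function with
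$\widehat\kappa=1$ on the unit ball, $\kappa_R(x)=R^n\kappa(Rx)$ and
$$
b_y=\kappa_R-\tfrac12\kappa_R(\cdot+y)-\tfrac12\kappa_R(\cdot-y)\ .
$$
We have $\|b_y\|\le CR^2\min(1,|y|^2)$, by Taylor's formula if $|y|\le1/R$ and by
submultiplicativity otherwise. Hence $b=\E[b_{Y_k}]$ satisfies
$\|b\|\le C\eps_kR^2\le\frac12$ if $c_0$ is small, and $\widehat b=1-\varphi_k$ on the
ball. Take $\nu_k=\sum_{r\ge1}b^{*r}/r$.
\finedim
\noindent{\it Proof} of Theorem \ref{maxwell}. Let $Z_j=\{k;\ 4^j\eps_k>c_0\}$ and
$m_j=1+\lceil n\sqrt{2|Z_j|}\,\rceil$. As in (\ref{count}),
$\sum_j4^{-j}m_j^2<+\infty$. Vanishing on $E_k$ imposes on the homogeneous
polynomials of degree $m$ at most
$$
\binom{m+n-3}{n-3}\le\frac{n^2}{m^2}\binom{m+n-1}{n-1}
$$
linear conditions. Hence those of degree $m_j$ that vanish on all the $E_k$'s,
$k\in Z_j$, form a subspace of at least half the total dimension. Let $Q_j$ be the
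mean of the squares of an $L^2(S)$-orthonormal basis of this subspace. Then $Q_j$
vanishes on these $E_k$'s, $Q_j^G(x)=|x|^{2m_j}$ and, as in Lemma \ref{peak},
$0\le Q_j\le2$ on $S$.

Apply Lemma \ref{levy} with $R=2^j$ and let $\nu=\sum_{k\notin Z_j}\nu_k$,
$$
u_j(\theta)=\int\bigl(\cos(\theta\cdot x)-1\bigr)\,Q_j(x/|x|)\,\nu(x)\,dx\ .
$$
As $\int\min(1,|x|^2)|\nu(x)|\,dx\le R^{-2}\|\nu\|$, we have
\begin{equation}\label{uj}
|u_j(\theta)|\le C(1+|\theta|^2)\sum_{k\notin Z_j}\eps_k\ .
\end{equation}
On the ball $\{|\theta|<2^j\}$, by Lemma \ref{diff} a),
$$
\Delta^{m_j}u_j=Q_j(\partial)\widehat\nu=Q_j(\partial)\sum_{k\notin Z_j}F_k
=Q_j(\partial)F\ .
$$
By b) of that lemma $\Delta^{m_j}u_j^\sharp=\Delta^{m_j}F$ on the ball, and by c)
$F-u_j^\sharp=P_j(|\theta|)$ there, for an even polynomial $P_j$ of degree $<2m_j$.
From (\ref{uj}) we deduce that $P_j\to L$ locally uniformly on $\R$ and that
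$p_j=P_{j+1}-P_j$ satisfies $|p_j(t)|\le C(1+t^2)$ for $|t|\le2^j$.

Let $\delta_j=4m_{j+1}2^{-j}$, so that $\sum_j\delta_j^2<+\infty$. Lemma
\ref{bernstein} and Cauchy's inequality on circles of radius $1/\delta_j$ give
$$
|p_j^{(4)}(z)|\le C\delta_j^2(1+|z|)^2\,\e^{\delta_j|z|},\qquad z\in\C\ .
$$
Therefore $P_j^{(4)}$ converges to an entire function of type zero, whose restriction
to $\R$ is the distribution $L^{(4)}$. Thus $L$ itself is entire of type zero, and
the characteristic function $\e^{-L}$ is Gaussian by Theorem \ref{classical} b).
\finedim
\begin{cor}\label{pairs}
Let $n\ge4$, let $f_k\in L^2(\bS^n)$ be arbitrary and $a_k$ independent complex
r.v.'s. If $T=\sum_k\re(a_kf_k)$ converges a.s.\ and is $SO(n+1)$-invariant, then
$T-\int T\,dx$ is Gaussian.
\end{cor}
\proof Projecting on the spherical harmonics of degrees $1,\dots,\ell$, with $\ell$
arbitrary, we may assume that the $f_k$'s belong to their span. The term
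$T_k=\re(a_kf_k)$ takes its values in a space $E_k$ of dimension $\le2$, containing
no non zero constant. For $x\in\bS^n$ the gradient $\nabla T(x)=\sum_k\nabla T_k(x)$
is invariant under the isotropy group $SO(n)$. By Theorem \ref{maxwell} the
derivative $\partial_eT_k(x)$ is Gaussian for every tangent vector $e$.

The linear forms $f\mapsto\partial_ef(x)$ span the dual of $E_k$, and there is nothing
more to prove unless $\dim E_k=2$. In this case they cannot lie on finitely many
lines, because they depend analytically on the point $(x,e)$ of a connected manifold.
Hence $T_k$ has Gaussian projections in infinitely many directions. Two of these
show that it has all exponential moments. Its cumulants of order $\ge3$ are binary
forms vanishing on infinitely many lines, so that they vanish and $T_k$ is Gaussian.
\finedim
We shall see that Corollary \ref{pairs} is false on $\bS^2$. The next proposition
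shows that this is due to redundancy alone. Its proof is the classical finite
difference argument of Darmois; for related statements in finite dimension see
\cite{GT} and \cite{C}.
\begin{prop}\label{basis}
Let $T$ be an invariant real random field and $P$ a bounded, not necessarily
orthogonal, projection on a finite dimensional space $E$ that contains no non zero
$G$-submodule. If $PT$ and $T-PT$ are independent, then $PT$ is Gaussian.
\end{prop}
\proof Let $\phi$ be the characteristic functional of $T$. Near the origin
$F=-\log|\phi|^2$ splits as $F_1+F_2$, corresponding to $PT$ and $T-PT$. Let $A$ be
the range of $P^*$ and let $\delta_a$ be the difference operator with step $a$. For
small $a,a'\in A$ and $b\in E^\perp$ we have $\delta_aF_2=0$ and $\delta_bF_1=0$.
Hence $\delta_{a'}\delta_bF=0$ and, by invariance,
$$
0=\delta_a\delta_{ga'}\delta_{gb}F=\delta_a\,\delta_{P^*ga'}\,\delta_{P^*gb}F_1\ .
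$$
For $g$ near the identity $P^*g$ is invertible on $A$. The vectors $P^*gb$, for such
$g$, span $A$. Otherwise there would be $e\in E$, $e\ne0$, with $g^{-1}e\in E$ for
all these $g$; the span of the vectors $g^{-1}e$ stabilizes as the neighborhood
shrinks, and would be a submodule. Thus all the third derivatives of $F_1|_A$
vanish near $0$, in the sense of distributions. The symmetrization of $PT$ is
therefore Gaussian, and so is $PT$.
\finedim
This applies to each pair of conjugated coefficients in a self-conjugated basis of
an irreducible module of dimension $\ge3$, so that the mixing condition of
\cite{BMV,BT} plays no role in the non redundant case either.

\section{The circle and related examples}\label{par-circle}
\begin{theorem}\label{counter}
For every $n\ge2$ there exists a non Gaussian $O(n)$-invariant random vector of
$\R^n$, with finite variance, which is the a.s.\ sum of a series of independent
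symmetric random vectors, each taking its values in a hyperplane.
\end{theorem}
We shall use laws whose log-characteristic functions differ from each other by
polynomials, which are averaged exactly by finitely many rotations.

Write the points of $\R^{n-1}$ as $x=(y,s)\in\R^{n-2}\times\R$ and let
$\iota_\alpha(y,s)=(y,s\cos\alpha,s\sin\alpha)\in\R^n$. Let $b=n+4$, let $\nu$ be the
probability on $\R^{n-1}$ with density proportional to $|s|(1+|x|^2)^{-b}$, and let
$q(y,s)=|y|^2+2s^2$. The mean of $q(\iota_\alpha^*\theta)$ over $\alpha\in[0,\pi)$ is
$|\theta|^2$. The mean of the images of $\nu$ under $\iota_\alpha$ is rotation
invariant, and the same is true for the restriction of $\nu$ to a ball centered
at $0$.

For $j\ge2$ let
$$
D=2^j,\qquad\sigma=D^{-2/3},\qquad M=D^{1/4},\qquad
\nu_j=\sigma^2\,\nu|_{\{|x|\le M\}}+\nu|_{\{|x|>M\}}\ .
$$
Let $\cos_D$ be the Taylor polynomial of order $D$ of the cosine,
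$\rho=\cos_D-\cos$ and, for $t\in\R^{n-1}$,
$$
r_j(t)=\int\rho(t\cdot x)\,d(\nu-\nu_j),\qquad
h_j(t)=\sigma^2q(t)+\int\bigl(1-\cos(t\cdot x)\bigr)\,d\nu_j+r_j(t)\ .
$$
Equivalently
\begin{equation}\label{hj}
h_j(t)=\int\bigl(1-\cos(t\cdot x)\bigr)\,d\nu+\sigma^2q(t)
+\int\bigl(\cos_D(t\cdot x)-1\bigr)\,d(\nu-\nu_j)\ ,
\end{equation}
so that $h_j-h_{j+1}$ is a polynomial of degree $\le2^{j+1}$. We first derive the
theorem from the following lemma.
\begin{lemma}\label{positive}
There exists $J$ such that, for $j\ge J$, $\e^{-h_j}$ is the characteristic function
of a symmetric non Gaussian law with second moment $O(2^{-4j/3})$. Moreover
$h_j=O(2^{-4j/3})$ locally uniformly.
\end{lemma}
\noindent{\it Proof} of Theorem \ref{counter}. Let
$\Theta_j=\{\pi l2^{-j-1};\ 0\le l<2^{j+1}\}$. For $\alpha\in\bigcup_j\Theta_j$ let
$j(\alpha)$ be the smallest $j\ge J$ such that $\alpha\in\Theta_j$, and let
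$\zeta_\alpha$ be independent random vectors with characteristic functions
$\exp(-h_{j(\alpha)})$. As $\sum_j2^{j}2^{-4j/3}<+\infty$, the series
$X=\sum_\alpha\iota_\alpha\zeta_\alpha$ converges a.s.\ and in mean square. By
Cram\'er's theorem $X$ is not Gaussian. Minus the logarithm of its characteristic
function is the limit as $m\to\infty$ of
$$
\sum_{\alpha\in\Theta_m}h_{j(\alpha)}(\iota_\alpha^*\theta)=
\sum_{j=J}^{m-1}\sum_{\alpha\in\Theta_j}(h_j-h_{j+1})(\iota_\alpha^*\theta)
+\sum_{\alpha\in\Theta_m}h_m(\iota_\alpha^*\theta)\ .
$$
The last sum tends to $0$. The function
$\alpha\mapsto(h_j-h_{j+1})(\iota_\alpha^*\theta)$ has period $\pi$ and is a linear
combination of the exponentials $\e^{2il\alpha}$, $|l|\le2^j$. Its mean over
$\Theta_j$ therefore equals its mean over $[0,\pi)$, which by (\ref{hj}) is a radial
function of $\theta$. Hence $X$ is $O(n)$-invariant.
\finedim
\noindent{\it Proof} of Lemma \ref{positive}. Throughout $j$ is large and the
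constants depend only on $n$. As $D$ is a multiple of $4$, for $u\ge0$
$$
\rho(u)=\int_0^u\frac{(u-v)^{D-1}}{(D-1)!}\,(1-\cos v)\,dv,\qquad
0\le\rho^{(l)}(u)\le\frac{2u^{D-l}}{(D-l)!}\quad(l\le2b)\ .
$$
In particular $r_j\ge0$, and $|\rho^{(l)}(u)|\le2^{-D}$ for $|u|\le D/10$. Hence
\begin{equation}\label{inner}
|\partial^\beta r_j(t)|\le M^{2b}2^{-D}\qquad
\mbox{for }|t|\le\tfrac1{10}D^{3/4},\ |\beta|\le2b\ .
\end{equation}
For $u\ge1$, keeping only $0\le v\le1/D$ in the integral, we get
$\rho(u)\ge cD^{-3}u^{D-1}/(D-1)!$. It follows that $|\rho^{(l)}|\le D^C(1+\rho)$ on
$\R$ and that $|\partial^\beta r_j|\le D^C(1+r_j)$. The derivatives of order $\le2b$
of $\e^{-r_j}$ are therefore bounded by $D^C$ everywhere. We use this bound outside
the ball of (\ref{inner}), where $\sigma^2q\ge cD^{1/6}$, and (\ref{inner}) inside.
We find that the derivatives of order $\le2b$ of $\e^{-\sigma^2q}(\e^{-r_j}-1)$ have
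$L^1$ norm at most
$$
\tau=D^C\bigl(2^{-D}+\e^{-cD^{1/6}}\bigr)\ .
$$
This function is thus the Fourier transform of a real even function $\kappa$ with
$$
|\kappa(x)|\le C\tau W(x),\qquad W(x):=(1+|s|)(1+|x|^2)^{-b}\ .
$$
Let $\gamma$ be the Gaussian density with Fourier transform $\e^{-\sigma^2q}$ and
$\mu$ the compound Poisson law with L\'evy measure $\nu_j$. Then $\e^{-h_j}$ is the
Fourier transform of $\mu*\gamma+\mu*\kappa$, and we must show that this function is
positive.

If $x=x'+x''$ and $|x'|\ge|x|/2$, then $W(x')\le CW(x)(1+|s''|)$. As $(1+|s|)W$ is
integrable, this gives $W*W\le CW$. Since $\nu_j\le\nu\le CW\,dx$,
$$
|\mu*\kappa|\le C\tau\sum_{r\ge0}\frac{\nu^{*r}*W}{r!}\le C\tau W\ .
$$
On the other hand $\mu\ge\e^{-1}\nu_j\ge\e^{-1}\sigma^2\nu$. Restricting $\gamma$ to the
ball of radius $\sigma$ and using $|s-a|+|s+a|\ge|s|+|a|$, we obtain
$$
\nu*\gamma(x)\ge c(|s|+\sigma)(1+|x|^2)^{-b}\ge c\,\sigma W(x)\ .
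$$
Thus $\mu*\gamma+\mu*\kappa\ge(c\sigma^3-C\tau)W$, and $c\sigma^3>C\tau$ for $j$ large.
As $h_j(0)=0$ we have a probability density, which is not Gaussian because it
dominates a multiple of $W$. Finally $r_j$ vanishes at $0$ to order $D+2$ and
$$
\int|x|^2\,d\nu_j\le C(\sigma^2+M^{n+2-2b})\le CD^{-4/3}\ .
$$
This bounds the second moment $\Delta h_j(0)$ and, together with (\ref{inner}), the
function $h_j$ on compact sets.
\finedim
We can now determine the homogeneous spaces on which independence of real
coefficients characterizes Gaussianity.
\begin{cor}\label{dichotomy}
The following properties of $\cl X=G/K$ are equivalent.

a) For every invariant random field $T=\sum_ka_kf_k$, with real functions $f_k$ and
independent real coefficients $a_k$, the field $T-\int T\,dx$ is Gaussian.

b) $G'$ is transitive on $\cl X$.

c) The fundamental group of $\cl X$ is finite.
\end{cor}
\proof If b) holds, a) follows from Corollary \ref{cor-main}. Moreover $\cl X$ is a
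homogeneous space of the universal covering of $G'$, which is compact by Weyl's
theorem, and c) follows.

If b) fails, $G/G'K$ is a non trivial torus and there is a non trivial character
$\chi$ of $G$ that is trivial on $K$. We regard it as a function on $\cl X$. It has
non zero degree on some circle subgroup of $G$, whose orbit is then a loop of
infinite order, so that c) fails. Theorem \ref{counter} for $n=2$ provides a non
Gaussian rotation invariant complex r.v.\ $X=\sum_ka_k\e^{i\alpha_k}$ with independent
real $a_k$'s. The field
$$
T=\re(X\chi)=\sum_ka_k\re(\e^{i\alpha_k}\chi)
$$
is invariant, has integral $0$ and is not Gaussian, so that a) fails.
\finedim
\begin{example}\label{dipole}\rm
On the circle we obtain a stationary non Gaussian process
$\sum_ka_k\cos(x+\alpha_k)$ with deterministic phases and independent real
amplitudes. This differs from the example on the torus in \cite{BMV}, where the
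coefficients are complex and carry uniform random phases.

On $\bS^2$ let $T(x)=X\cdot x$, with $X$ given by Theorem \ref{counter} for $n=3$.
This is a non Gaussian isotropic field of the form $\sum_k\re(a_kf_k)$ with
independent complex $a_k$'s. The theorem of \cite{BM} therefore extends to arbitrary
systems of functions for scalar coefficients, by Corollary \ref{cor-main}, but not
for conjugated pairs.
\end{example}

\section{Some open questions}\label{par-open}
Theorem \ref{main} and Corollary \ref{dichotomy} settle the case of scalar
coefficients for compact semisimple groups and show where the characterization
stops. We mention three problems that our arguments do not decide.
\smallskip

\noindent1) Is Corollary \ref{pairs} true on $\bS^3$? On $\bS^2$, can a series
$\sum_k\re(a_kf_k)$ be invariant and have a non Gaussian component of degree
$\ell\ge2$? The field of Example \ref{dipole} has degree $1$. The polynomials of
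\S\ref{par-weights} are constant on the unit circle of a complex line, but not on
that of a general real plane.
\smallskip

\noindent2) Does Corollary \ref{cor-main} hold for homogeneous and isotropic fields
on the Euclidean or hyperbolic plane? The maximal compact connected groups of
isometries are circles, so that a proof must use the non compact part of the group.
\smallskip

\noindent3) Let $T=\sum_ka_kf_k$ be stationary on a torus of dimension $\ge2$, with
real functions and independent real coefficients. If $a_k$ is not Gaussian, must
$f_k$ be a function of a single character?

\end{document}
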